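\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\CC}{\mathscr C}
\newcommand{\B}{\mathsf B}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\op}{o_{\P}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cd}{\stackrel{d}{\to}}

\title{Speed thresholds and cut-off for random walks\\ on dynamic random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
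\maketitle

\begin{abstract}
A random walk moves at rate $\rho$ along the cycles of a permutation of $n$ elements, which receives one random transposition per unit of time. Avena, van der Hofstad, den Hollander and Nagy found the mixing profile on time scale $n$ for $\rho=\infty$, and conjectured that it persists for $\rho\gg n^2$. We find the profile for every speed. If cycles can only coagulate, then the infinite-speed profile holds if and only if $\rho\gg n$. If they can also fragment, then it holds if and only if $\rho\gg(\log n)^3/n$. Both critical regimes are identified. With fragmentation, we also prove a cut-off throughout the range $n^{-1}\ll\rho\ll n^2$, and locate it to leading order in terms of the entropy of a Brownian motion among space-time Poisson points.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Target}

This paper asks how fast a random walk must be in order to keep up with a dynamic random permutation. We study the two dynamics of Avena, van der Hofstad, den Hollander and Nagy \cite{AHHN}, which we call coagulative and coagulative-fragmentative, as they do. Their walk equilibrates on its cycle instantly. Its distance to the uniform distribution stays near $1$ until the starting point joins the giant component of the graph of transpositions. It then drops to the fraction of vertices outside that component.

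We show that this profile survives at much lower speeds, and we find the exact thresholds. With fragmentation, a walk that makes only slightly more than $(\log n)^3$ steps during $n$ transpositions already has the infinite-speed profile. Without fragmentation, it needs more than $n^2$ steps in the same period.

\subsection{Background and earlier work}

The closest earlier work is \cite{AHHN}. Item 6 of the discussion in its arXiv version conjectures that the infinite-speed theorems remain true when the walk makes $\gg n^2$ steps per transposition. It leaves open the case of a walk that has no time to mix on its cycle. We know of no later result on either question. Non-backtracking walks on rewired configuration models are treated in \cite{AGHH,AGHHN}, and walks on regenerating digraphs in \cite{CQ}. The large cycles generated by random transpositions were described by Schramm \cite{S}.

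Cut-off at the time when the entropy of the walk saturates is a familiar phenomenon on static random graphs \cite{BLPS,BCS,HSS}. A static relative of our model is a cycle with an added random matching of small weight \cite{BHSS}. We take the entropic viewpoint from these papers, and define the entropy rate in the manner of the asymptotic entropy of walks on groups \cite{KV}. In our model the walk sees a line at every instant, and all the branching comes from the dynamics.

\subsection{Setting, definitions and notation}

\begin{definition}[Dynamic permutations \cite{AHHN}]
Let $\Pi_0$ be the identity on $[n]$, and $\Pi_t=\Pi_{t-1}\circ(a_t,b_t)$. In the \emph{coagulative-fragmentative} dynamics (CFDP), the transpositions $(a_t,b_t)$ are independent and uniform. In the \emph{coagulative} dynamics (CDP), $t\le n-1$ and $(a_t,b_t)$ is uniform among the transpositions that join two different cycles of $\Pi_{t-1}$.
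\end{definition}

We view a permutation $\sigma$ as the graph with edges $x\to\sigma x$. The transposition $(a,b)$ replaces the edges $a\to\sigma a$ and $b\to\sigma b$ by $a\to\sigma b$ and $b\to\sigma a$. For real $t$ put $\Pi_t=\Pi_{\lceil t\rceil}$, so that transposition number $t$ acts at the start of the interval $(t-1,t]$. Let $d_t$ be the graph distance of $\Pi_t$, and $\B_t(x,r)$ the closed ball. Let $\F_t$ be generated by the first $t$ transpositions.

\begin{definition}[Walk with speed $\rho$]
Let $W$ be a continuous-time simple symmetric random walk on $\mathbb Z$ with jump rate $\rho=\rho_n\in(0,\infty)$, independent of $\Pi$. The walk $X$ starts at $v_0\in[n]$, and moves from $x$ to $\Pi_t^{\pm1}x$ when $W$ jumps by $\pm1$ at time $t$. Let $\mu_t$ be the law of $X_t$ given $\Pi$, and
\[
\D(t)=\TV\big(\mu_t,\mathsf{Unif}([n])\big).
\]
\end{definition}

The transition matrices $P_{s,t}$ of $X$ given $\Pi$ are doubly stochastic. Hence $\D(t)$ and $\max_x\mu_t(x)$ are non-increasing, and the Shannon entropy $H(\mu_t)$ is non-decreasing. Letting $\rho\to\infty$ for fixed $n$ gives the infinite-speed walk of \cite{AHHN}. By symmetry, the choice of $v_0$ is irrelevant.

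We write whp for ``with probability tending to $1$''. The constants $c,C$ are positive and may change from line to line. Subscripts indicate the parameters they depend on.

\subsection{Preliminaries for Erd\H os--R\'enyi random graphs}

Let $\zeta(u)$ be the largest solution of $1-\zeta=e^{-2u\zeta}$. Put $\phi(u)=\int_0^u(1-\zeta^2)$ and $\eta=\zeta\circ\phi^{-1}$, defined on $[0,1)$. Let $u^\Downarrow$ and $s^\Downarrow=\phi(u^\Downarrow)$ have distribution functions $\zeta$ and $\eta$.

The \emph{associated graph} at time $t$ has the edges $\{a_k,b_k\}$, $k\le t$. Let $\CC_t$ be the component of $v_0$. It contains the support of $\mu_t$. We use the following known facts.

\begin{itemize}
\item[(P1)] For CFDP, let $k_n\to\infty$ and $k_n=o(n)$. The size of the largest component, and the number of vertices in components of size at least $k_n$, are both $n\zeta(t/n)+\op(n)$. By monotonicity this holds simultaneously for all $t\ge0$. The probability that $\CC_{un}$ is a tree with $k$ vertices tends to the probability $p_k(u)$ that a Poisson$(2u)$ branching process has total size $k$. See \cite{vdH}.
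\item[(P2)] For CFDP and $c>\frac12$, uniformly in $t\ge cn$, the ordered cycle lengths of $\Pi_t$ divided by the size of the largest component converge in law to the Poisson--Dirichlet distribution with parameter $1$ \cite[Theorem 1.1]{S}.
\item[(P3)] The associated graph process of CDP is obtained from that of CFDP by deleting the steps that fall inside a component. Of the first $un$ steps, $n\phi(u)+\op(n)$ are retained \cite[Section 2]{AHHN}.
\end{itemize}

\begin{definition}[Drop-down time]
$T=\min\{t\in\mathbb N:|\CC_t|\ge\sqrt n\}$.
\end{definition}

By Lemma~\ref{lem:drop}, whp $T$ is the time at which $v_0$ joins the giant component, as in \cite{AHHN}.

\subsection{An entropy constant}

Let $\mathcal P$ be a Poisson process of intensity $\beta$ on $(0,\infty)\times\mathbb R$. Let $B,B'$ be standard Brownian motions with initial law $\kappa$, with $\mathcal P,B,B'$ independent. Say that $B'$ \emph{follows} $B$ up to time $t$ if no point $(s,y)\in\mathcal P$ with $s\le t$ has $y$ between $B_s$ and $B'_s$. For $\varrho\in\{1,\infty\}$ put
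\[
Z_\beta^{\kappa,\varrho}(t)=\P\big(B'\text{ follows $B$ up to time $t$},\ |B'_t-B_t|\le\varrho\ \big|\ B,\mathcal P\big).
\]

\begin{definition}[Entropy constant]
$F(t)=-\E\log Z_1^{\delta_0,\infty}(t)$ and $h=\lim_{t\to\infty}F(t)/t$.
\end{definition}

Appendix~\ref{app} shows that the limit exists and that $1.018<h<\infty$.

\subsection{Main results}

Let $\vartheta_v(y)=\sum_{j\in\mathbb Z}e^{-2\pi^2j^2v+2\pi ijy}$ be the heat kernel on $\mathbb R/\mathbb Z$.

\begin{theorem}[Mixing profile for CDP]\label{thm:cdp}
Suppose that $\rho_n/n\to\lambda\in[0,\infty]$. Then $(\D(sn))_{s\in[0,1)}$ converges in distribution, in the Skorokhod $M_1$-topology, to
\[
1-\mathbf 1_{\{s\ge s^\Downarrow\}}\int_0^1\min\{\eta(s),\vartheta_{v(s)}(y)\}\dd y,\qquad v(s)=\lambda\int_{s^\Downarrow}^s\frac{\dd w}{\eta(w)^2}.
\]
The integral over $y$ is read as $\eta(s)$ if $\lambda=\infty$, and otherwise as $0$ when $v(s)=0$.
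\end{theorem}

\begin{theorem}[Mixing profile for CFDP]\label{thm:cfdp}
Suppose that $n\rho_n/(\log n)^3\to\lambda\in[0,\infty]$. Put $u_0=\infty$ and $u_\infty=u^\Downarrow$. For $0<\lambda<\infty$ define $u_\lambda$ by
\[
h\lambda^{1/3}\int_{u^\Downarrow}^{u_\lambda}(2\zeta(u))^{2/3}\dd u=1 .
\]
Then, in the Skorokhod $M_1$-topology,
\[
(\D(un))_{u\ge0}\cd\big(1-\zeta(u)\mathbf 1_{\{u\ge u_\lambda\}}\big)_{u\ge0}.
\]
\end{theorem}

The third theorem locates the jump on its own time scale.

\begin{theorem}[Cut-off for CFDP]\label{thm:cut}
\mbox{}
\begin{enumerate}
\item[\rm(1)] Suppose that $n^{-1}\ll\rho_n\ll n^2$. Put $N=(n^2/\rho_n)^{1/3}$, and for $s>0$ define $T(s)>T$ by
\[
h\int_T^{T(s)}\big(2\zeta(t/n)\big)^{2/3}\dd t=sN\log N.
\]
Then
\[
\D(T(s))=\begin{cases}1-\op(1),&s<1,\\ 1-\zeta(T(s)/n)+\op(1),&s>1.\end{cases}
\]
\item[\rm(2)] Suppose that $\liminf\rho_n/n^2>0$. Then $\D(T+a_n)=1-\zeta(T/n)+\op(1)$ whenever $1\ll a_n\ll n$.
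\end{enumerate}
\end{theorem}

\subsection{Discussion}

\noindent\textbf{1.} The cases $\lambda=\infty$ of Theorems~\ref{thm:cdp}--\ref{thm:cfdp} prove the conjecture of \cite{AHHN}, and contain the infinite-speed profiles as a limit. Passing to subsequences shows that the conditions $\rho\gg n$ and $\rho\gg(\log n)^3/n$ are also necessary for these profiles. At the threshold, the jump is smoothed out for CDP, while for CFDP it remains sharp and is delayed.

\medskip\noindent\textbf{2.} For $(\log n)^3/n\ll\rho\ll n^2$, the delay between drop-down and mixing is
\[
(1+\op(1))\,\frac{N\log N}{h\,(2\zeta(T/n))^{2/3}} .
\]
At one step per transposition it is of order $n^{2/3}\log n$. The scale $n^2$ in the conjecture is the speed at which the delay becomes bounded. For $n^{-1}\ll\rho\ll(\log n)^3/n$, the distance falls from $1$ to $0$ around the deterministic time $N\log N/(2^{2/3}h)\gg n$.

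\medskip\noindent\textbf{3.} The exponents have a simple explanation. An arc of length $L$ is cut after about $n/L$ transpositions, and is crossed by the walk in time $L^2/\rho$. These times agree when $L=(n\rho)^{1/3}$, and then both equal $N$. Each cut sends part of the mass to a distant arc, so the entropy grows by order one in time $N$. There are about $N$ arcs to fill. For CDP the cyclic order of the vertices on the giant cycle never changes, and the walk has to diffuse around it.

\medskip\noindent\textbf{4.} We do not have a closed form for $h$, nor the width of the cut-off window. For CFDP with $\rho=O(1/n)$ we only prove that there is no mixing on time scale $n$.

\paragraph{Organisation of the paper.}
Section~\ref{sec:cdp} proves Theorem~\ref{thm:cdp}. Section~\ref{sec:cfdp} proves Theorems~\ref{thm:cfdp}--\ref{thm:cut}. Appendix~\ref{app} treats the constant $h$. Since all paths are monotone, $M_1$-convergence follows from convergence of the finite-dimensional distributions \cite[Corollary 12.5.1]{W}. It therefore suffices to show, at each fixed scaled time, that $\D$ is within $\op(1)$ of the claimed limit with $T/n$ in place of $s^\Downarrow$ or $u^\Downarrow$.

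\section{Coagulative dynamic permutations}\label{sec:cdp}

Here the walk stays on the cycle of $v_0$, which has length $g_t=|\CC_t|$. Fix $s_1<1$. We combine (P1) and (P3) with Lemma~\ref{lem:drop}, whose proof does not use the present section. This shows that $T/n\cd s^\Downarrow$, that $g_{T-1}$ is tight, and that
\begin{equation}\label{eq:g}
\sup_{T\le t\le s_1n}|g_t/n-\eta(t/n)|=\op(1).
\end{equation}
Map the cycle into $\mathbb R/\mathbb Z$ by $y_t(\Pi_t^kv_0)=k/g_t$, $0\le k<g_t$. Define the density $f_t$ on the image by $f_t(y_t(x))=g_t\mu_t(x)$.

\subsection{Diffusion around the giant cycle}

\begin{lemma}[Weak limit]\label{lem:weak}
Let $\lambda<\infty$ and $v_n(t)=\lambda\int_{T/n}^{t/n}\eta^{-2}$. For every $j\in\mathbb Z$,
\[
\sup_{T\le t\le s_1n}\Big|\E\big[e^{2\pi ijy_t(X_t)}\mid\Pi\big]-e^{-2\pi^2j^2v_n(t)}\Big|=\op(1).
\]
\end{lemma}

\begin{proof}
Put $\Delta_k=y_k(X_{k-1})-y_{k-1}(X_{k-1})$. Modulo $1$,
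\[
y_t(X_t)=y_T(X_{T-1})+\int_{T-1}^t\frac{\dd W_s}{g_s}+\sum_{k=T+1}^{\lceil t\rceil}\Delta_k .
\]
The first term is within $g_{T-1}/g_T=\op(1)$ of $0$.

For the last term, condition on $W$ and on the whole sequence of partitions into cycles. The transposed points are then independent and uniform in the cycles that merge. Suppose that a cycle of length $b$ is inserted into the cycle of $v_0$, which has length $g$. A vertex with coordinate $i/g$ moves to $(i+b)/(g+b)$ with probability $i/g$, and to $i/(g+b)$ otherwise. The mean is $i/g$, and the change is at most $b/g$. Hence the $\Delta_k$ are martingale differences, with total variance at most
\[
n\,g_T^{-2}\max_{T<k\le \lceil s_1n\rceil}(g_k-g_{k-1})=\op(1),
\]
by \eqref{eq:g} and the continuity of $\eta$. By Doob's inequality the last term is $\op(1)$ uniformly in $t$.

Given $\Pi$, the middle term has Fourier coefficient $\exp(\rho\int_{T-1}^t[\cos(2\pi j/g_s)-1]\dd s)$. Now apply \eqref{eq:g}.
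\end{proof}

\begin{lemma}[Regularity]\label{lem:holder}
Let $\delta>0$, $\rho\ge\delta n$ and $g_T\ge\delta n$. Every interval of length $\delta n$ in $[T+\delta n,n-1]$ contains a time $t$ at which
\[
|f_t(y)-f_t(y')|\le C_\delta\sqrt{n/\rho}\;|y-y'|^{1/2}\qquad\text{for all }y,y'.
\]
\end{lemma}

\begin{proof}
We use Nash's argument \cite{N}. Put $U_t=\sum_x\mu_t(x)^2$ and $\mathcal E_t=\sum_x(\mu_t(x)-\mu_t(\Pi_tx))^2$, so that $U_t'=-\rho\,\mathcal E_t$. Some vertex of the cycle has mass at most $1/g_t$. By Cauchy--Schwarz,
\[
U_t^2\le\max_x\mu_t(x)^2\le g_t^{-2}+2\sqrt{U_t\mathcal E_t}.
\]
While $U_t\ge2/g_T$, this gives $\mathcal E_t\ge U_t^3/8$, hence $(U_t^{-2})'\ge\rho/4$. It follows that $U_{T+\delta n}\le C_\delta/n$. So every later interval of length $\delta n$ contains a time with $\mathcal E_t\le C_\delta/(\rho n^2)$. Finally, $|f_t(y)-f_t(y')|^2\le g_t^3|y-y'|\,\mathcal E_t$.
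\end{proof}

\subsection{Mixing profile}

\begin{proof}[Proof of Theorem~\ref{thm:cdp}]
For $t\le T-1$ we have $\D(t)\ge1-n^{-1/2}$. If $\lambda=0$, then Lemma~\ref{lem:weak} shows that after time $T$ all but $\op(1)$ of the mass lies on $o(n)$ vertices. So $\D(t)=1-\op(1)$.

Let $\lambda>0$, fix a small $\delta$, and consider the times $t\le s_1n$ provided by Lemma~\ref{lem:holder}. The functions $f_t$ have mean $1$ and are equicontinuous. If $\lambda=\infty$, then they tend uniformly to $1$. If $\lambda<\infty$, then Lemma~\ref{lem:weak} and the Arzel\`a--Ascoli theorem show that they are uniformly within $\op(1)$ of $\vartheta_{v_n(t)}$. Since
\[
1-\D(t)=\frac1{g_t}\sum_y\min\{f_t(y),g_t/n\},
\]
\eqref{eq:g} gives the claimed value of $\D$ at these times. They are $\delta n$-dense, $\D$ is monotone, and the limit is continuous on $(s^\Downarrow,1)$. Let $\delta\downarrow0$.
\end{proof}

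\section{Coagulative-fragmentative dynamic permutations}\label{sec:cfdp}

We split time into blocks of length of order $N$. Section~\ref{sec:block} computes the entropy gained in one block, and Section~\ref{sec:growth} adds up the blocks. Section~\ref{sec:mix} shows that a distribution with nearly maximal entropy mixes quickly. The case $\lambda=\infty$ of Theorem~\ref{thm:cfdp} needs only Sections~\ref{sec:drop} and~\ref{sec:mix}.

Throughout, $L=L_n$ and $N=n/L$ satisfy
\begin{equation}\label{eq:scales}
L\to\infty,\qquad N\to\infty,\qquad L^3\le n\rho .
\end{equation}
Put $R=\lceil L\log^2N\rceil$ and $\ell=L\log^3N$, so that $L\ll R\ll\ell\ll n$. A cycle is \emph{long} if it has at least $\ell$ vertices, and \emph{tiny} if it has at most $\sqrt L$. Let $\Lambda_t$ be the set of vertices on long cycles of $\Pi_t$.

\subsection{Drop-down time}\label{sec:drop}

By (P1) and (P2), for any $\ell\to\infty$ with $\ell=o(n)$ there are $\varepsilon_n\to0$ such that
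\begin{equation}\label{eq:long}
\sup_t\P\big(\big||\Lambda_t|/n-\zeta(t/n)\big|>\varepsilon_n\big)\to0 .
\end{equation}

\begin{lemma}[Drop-down onto a long cycle]\label{lem:drop}
We have $T/n\cd u^\Downarrow$, and $|\CC_{T-1}|$ is tight. For any $\ell=o(n)$, whp $\CC_{T-1}$ is contained in a cycle of $\Pi_T$ of length at least $\ell$. Moreover, whp $\CC_t$ is the largest component for all $t\ge T$.
\end{lemma}

\begin{proof}
We may assume that $\ell\ge\sqrt n$. A tree component of the associated graph is a single cycle of the permutation. Let $E_{t,k}$ be the event that $\CC_{t-1}$ is a tree with $k$ vertices and that transposition $t$ joins it to $\Lambda_{t-1}$. For $k<\sqrt n$ these events are disjoint, and $E_{t,k}$ implies $T=t$. By (P1) and \eqref{eq:long},
\[
n\,\P(E_{\lceil un\rceil,k})\to2k\,p_k(u)\,\zeta(u).
\]
For $u>\frac12$, branching process duality gives $\sum_kkp_k(u)=(1-\zeta)/(1-2u(1-\zeta))$. So the limits sum over $k$ to $\zeta'(u)$, which integrates to $1$. Fatou's lemma now gives the first three claims. By (P1), the second largest component is $\op(n)$ uniformly in time. Taking $\ell$ above this size gives the last claim.
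\end{proof}

For small $\delta>0$ define the $\F_T$-measurable event
\[
\Omega=\big\{(\tfrac12+\delta)n\le T\le n/\delta,\ \ |\CC_{T-1}|\le1/\delta,\ \ \CC_{T-1}\subset\Lambda_T\big\}.
\]
Its limiting probability tends to $1$ as $\delta\downarrow0$. It therefore suffices to work under $\P_\Omega=\P(\,\cdot\mid\Omega)$ with $\delta$ fixed.

Call a permutation \emph{$z$-regular} if at least $(z-\varepsilon_n)n$ vertices lie on long cycles and at least $(1-z-\varepsilon_n)n$ lie on tiny cycles. Call a time $t$ \emph{regular} if $\Pi_t$ is $\zeta(t/n)$-regular. By \eqref{eq:long} and (P1), we can choose $\varepsilon_n\to0$ so that $\sup_t\P(t\text{ is not regular})\to0$.

A vertex can pass from a long cycle to a shorter one only if both transposed points lie within distance $\ell$ of it, one on each side (compare \cite[Lemma 2.1]{S}). Hence
\begin{equation}\label{eq:split}
\P(x\notin\Lambda_t\mid\F_{t-1})\le2\ell^2/n^2\qquad\text{for }x\in\Lambda_{t-1}.
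\end{equation}

\begin{lemma}[Environment after drop-down]\label{lem:env}
\mbox{}
\begin{enumerate}
\item[\rm(1)] $\P_\Omega(\psi(T)\text{ is regular})\to1$, uniformly over deterministic functions $\psi:\mathbb N\to\mathbb N$.
\item[\rm(2)] $\P_\Omega(X_t\in\Lambda_t\text{ for all }T\le t\le T+N^{3/2})\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $v_0$ uniform and independent of $\Pi$. Given $\Pi$, at most $2/\delta$ starting points have $T=t$ and $|\CC_{t-1}|\le1/\delta$. So
\[
\P(\Omega,\ \psi(T)\text{ is not regular})\le\frac2{\delta n}\sum_{t\le n/\delta}\P(\psi(t)\text{ is not regular})\to0.
\]
(2) On $\Omega$ we have $X_T\in\Lambda_T$. Apply \eqref{eq:split} and note that $N^{3/2}\ell^2/n^2=N^{-1/2}\log^6N\to0$.
\end{proof}

\subsection{Counting and separating trajectories}\label{sec:tools}

In this subsection and the next, $\Pi_0$ is an arbitrary deterministic permutation and $W_0$ may be non-zero.

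\begin{lemma}[Number of end points]\label{lem:count}
Fix $x\in[n]$, $J\ge0$ and $M\in\mathbb N$. There is a set $\mathcal A\subset[n]$, determined by $\Pi$, with $\E|\mathcal A|\le e^{2(2J+1)M/n}$ and the following property. If $X_0=\Pi_0^{W_0}x$ and $|W_t|\le J$ for all $t\le M$, then $\Pi_M^{-W_M}X_M\in\mathcal A$.
\end{lemma}

\begin{proof}
The vertex $\alpha_t=\Pi_t^{-W_t}X_t$ is unchanged by the jumps of the walk. Thus $\alpha_0=x$ and $\alpha_t=\Pi_t^{-k}\Pi_{t-1}^k\alpha_{t-1}$ with $k=W_{t-1}$. The map $k\mapsto\Pi_t^{-k}\Pi_{t-1}^k\alpha$ takes the same value at $k$ and $k+1$ unless $\Pi_{t-1}^k\alpha\in\{a_t,b_t\}$. Given $\F_{t-1}$, it therefore takes on average at most $1+2(2J+1)/n$ values on $|k|\le J$. Let $\mathcal A$ be the set of possible values of $\alpha_M$, and iterate.
\end{proof}

From here until the end of Section~\ref{sec:growth} we assume that $L^3=n\rho$. Then $\rho N=L^2$, and $N$ is as in Theorem~\ref{thm:cut}(1). The exponential martingale of $W$ with parameter $1/L$ gives
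\begin{equation}\label{eq:W}
\P\Big(\sup_{t\le M}|W_t-W_0|\ge yL\Big)\le2e^{M/N-y}.
\end{equation}
Let $X'$ denote a second walk on the same $\Pi$, driven by an independent copy $W'$ of $W$. We write $\P'$ for the average over $W'$ alone.

\begin{lemma}[Separated walks stay apart]\label{lem:meet}
Let $r\in\{R,4R\}$ and $M=O(N\log N)$. For any starting points, the probability that $d_s(X_s,X'_s)>2r$ and $d_t(X_t,X'_t)\le r$ for some $s<t\le M$ is $O(N^{-1}\log^5N)$.
\end{lemma}

\begin{proof}
Let $d^+=\min\{k\ge0:\Pi^kX=X'\}$. By symmetry we may assume that $d^+\le r$ at the first time after $s$ at which the distance is at most $r$. Until that time, the jumps change $d^+$ by the increments of $W'-W$. So either $W'-W$ decreases by $r$ over some interval, or some transposition lowers $d^+$ to a value at most $2r$. The first event has probability $O(e^{C\log N-\frac14\log^2N})$ by \eqref{eq:W}.

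In the second event, the new forward path from $X$ to $X'$ uses a new edge. It cannot use both new edges, because the old forward path would then have been shorter. Hence, before the transposition, one transposed point is within distance $2r$ of $X$ and the other is within distance $2r$ of $X'$. This has conditional probability $O(r^2/n^2)$ per step, and $Mr^2/n^2=O(N^{-1}\log^5N)$.
\end{proof}

\subsection{Entropy of a single block}\label{sec:block}

Partition each permutation into \emph{cells} by a fixed rule. A cycle of length at most $L$ is one cell. A longer cycle is cut into arcs with between $L/3$ and $L$ vertices. A ball of radius $L$ meets at most $9$ cells.

Fix $K\ge2$ and put $m=\lceil KN\rceil$. Let $X_0$ have a law $\nu$ supported on one cell of $\Pi_0$. We write $X_0=\Pi_0^{W_0}x$, with $x$ deterministic and $0\le W_0\le L$, taking $W_0=0$ if $\nu$ is a point mass. Define
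\[
Q(r)=\nu P_{0,m}\big(\B_m(X_m,r)\big)=\P'\big(d_m(X_m,X'_m)\le r\big).
\]

\begin{lemma}[Uniform integrability]\label{lem:ui}
For large $n$, and all $\Pi_0$ and $\nu$, $\E[\log^2Q(4R)]\le\E[\log^2Q(L)]\le C_K$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:count} with $J=yL$, $y\ge1$. The trajectories with $\sup|W|\le yL$ end in a union of at most $(2y+2)|\mathcal A|$ sets of diameter at most $L$, and $\E|\mathcal A|\le e^{C_Ky}$. Within one such set, the points whose $L$-ball has mass at most $e^{-a}$ have total mass at most $e^{-a}$. With \eqref{eq:W} this gives
\[
\P(Q(L)\le e^{-a})\le C_Ke^{-y}+(2y+2)e^{C_Ky-a}.
\]
Taking $y=a/(2C_K)$ shows that $-\log Q(L)$ has an exponential tail.
\end{proof}

\begin{lemma}[Brownian limit]\label{lem:limit}
Suppose that $\Pi_0$ is $z_n$-regular with $z_n\to z>0$, that $x\in\Lambda_0$, and that $W_0/L\cd\kappa$. Then
\[
Q(L)\cd Z_{2z}^{\kappa,1}(K),\qquad Q(4R)\cd Z_{2z}^{\kappa,\infty}(K).
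\]
\end{lemma}

\begin{proof}
Let $r\in\{L,4R\}$, and let $\varrho\in\{1,\infty\}$ be the limit of $r/L$. Fix a large constant $w$.

\medskip\noindent\textsc{Step 1: The environment seen from $X$.}
By \eqref{eq:split}, whp $X$ stays on a long cycle during the block, and only $o(n)$ vertices leave the long cycles. At most $2m\sqrt L=o(n)$ vertices leave the tiny cycles. So whp, throughout the block, the long and the tiny cycles contain $(z+o(1))n$ and $(1-z+o(1))n$ vertices, respectively.

The \emph{window} at step $t$ consists of the vertices $\Pi_{t-1}^iX_{t-1}$ with $|i|\le wL$. If one transposed point is the vertex with index $i$, then we call $(t,i)$
\begin{itemize}
\item a \emph{cut}, if the other point is on a long cycle and outside the window;
\item an \emph{insertion}, if the other point is on a tiny cycle;
\item \emph{bad}, otherwise.
\end{itemize}
Condition on $W$, $W'$ and $\F_{t-1}$. As long as the above estimates hold, these three events have probabilities $(2z+o(1))/n$, $O(1/n)$ and $o(1/n)$, uniformly in $i$. There are $O(n)$ pairs $(t,i)$. Hence whp there is no bad pair, and there are at most $L^{1/4}$ insertions. Moreover, the cuts can be coupled whp with independent trials that are independent of $W$. Since $NL=n$, the rescaled cuts $(t/N,i/L)$ converge to a Poisson process of intensity $2z$ on $[0,K]\times[-w,w]$. This holds jointly with the convergence of $W_{N\cdot}/L$ to an independent Brownian motion $B$.

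\medskip\noindent\textsc{Step 2: Reduction to the line.}
Assume the events of Step 1, and that $|W|,|W'|\le wL/3$ on $[0,m]$. By \eqref{eq:W}, the latter fails with probability at most $C_Ke^{-w/3}$. Put $\Delta=W'-W$. Say that $i$ is \emph{between} $0$ and $D$ if $0\le i<D$ or $D\le i<0$.

We track a signed distance $D_t$ with $X'_t=\Pi_t^{D_t}X_t$ and $D_0=\Delta_0$. Jumps change $D$ by the increments of $\Delta$. A transposition affects $D$ only if it hits an index between $0$ and $D_{t-1}$. If it is an insertion, then it increases $|D|$ by at most $\sqrt L$. If it is a cut, then we call it \emph{separating} and stop tracking. By induction, up to the first separating cut,
\[
|D_t-\Delta_t|\le L^{3/4},\qquad |D_t|<wL .
\]

A separating cut whose other point lies on the cycle of $X$ puts $X$ and $X'$ on different cycles. One whose other point lies on another long cycle inserts that cycle between them. In both cases their distance becomes at least $\ell/2>8R$. By Lemma~\ref{lem:meet}, whp it then exceeds $4R$ at time $m$. If there is no separating cut, then the distance at time $m$ is $|D_m|$.

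The expected number of cuts $(t,i)$ with $|i-\Delta_{t-1}|\le L^{3/4}+1$ is $O(mL^{3/4}/n)=o(1)$. Also, whp $|\Delta_m|$ is not within $L^{3/4}$ of $r$. We may therefore replace $D$ by $\Delta$. That is,
\[
\widetilde Q=\P'\big(\text{no cut $(t,i)$ has $i$ between $0$ and }\Delta_{t-1},\ |\Delta_m|\le r\big)
\]
satisfies $\E|Q(r)-\widetilde Q|\le C_Ke^{-w/3}+o(1)$.

\medskip\noindent\textsc{Step 3: Passage to the limit.}
The variable $\widetilde Q$ is a function of $W$ and the cuts. Realise the convergence in Step 1 almost surely, and apply Donsker's theorem to $W'$. The limiting event has a null boundary. So $\widetilde Q$ converges to the conditional probability that $|B'_K-B_K|\le\varrho$ and that no Poisson point $(t,y)\in[0,K]\times[-w,w]$ has $y$ between $0$ and $B'_t-B_t$. Let $w\to\infty$. The shear $(t,y)\mapsto(t,y+B_t)$ produces a Poisson process that is again independent of $B$, so the limit has the law of $Z_{2z}^{\kappa,\varrho}(K)$.
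\end{proof}

\begin{corollary}[Entropy of a block]\label{cor:block}
Given $\delta,\varepsilon>0$, there is a $K$ such that the following holds for all large $n$. If $\Pi_0$ is $z$-regular with $\zeta(\frac12+\delta)\le z\le1$, and $x\in\Lambda_0$, then
\begin{align*}
\E[-\log Q(L)]+\log9&\le(1+\varepsilon)hK(2z)^{2/3}&&\text{for every }\nu,\\
\E[-\log Q(4R)]&\ge(1-\varepsilon)hK(2z)^{2/3}&&\text{if $\nu$ is a point mass}.
\end{align*}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:h}, for large $K$ the Brownian limits satisfy both inequalities strictly, for all such $z$ and all $\kappa$ on $[0,1]$. From a sequence of counterexamples we could extract a subsequence along which $z$ and the law of $W_0/L$ converge. This would contradict Lemmas~\ref{lem:ui}--\ref{lem:limit}.
\end{proof}

\subsection{Growth of entropy}\label{sec:growth}

We return to the process started from the identity. Fix $s\in(0,1]$ and $\varepsilon\in(0,s/2)$, and take $K$ from Corollary~\ref{cor:block}. Put $t_j=T+jm$, and let $k$ be the largest index with $t_k\le T(s)$. Then $k$ is a function of $T$. On $\Omega$ we have $k\le C_\delta\log N$ and, since $\zeta$ is monotone,
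\begin{equation}\label{eq:riemann}
\sum_{j<k}hK\big(2\zeta(t_j/n)\big)^{2/3}=(s+o(1))\log N .
\end{equation}
Let $Y_j$ be the cell of $\Pi_{t_j}$ that contains $X_{t_j}$. Let $\Gamma_j$ be the event that $t_j$ is regular and $X_{t_j}\in\Lambda_{t_j}$. By Lemma~\ref{lem:env},
\begin{equation}\label{eq:gamma}
\E_\Omega\,\#\{j<k:\Gamma_j\text{ fails}\}=o(\log N).
\end{equation}

\begin{proposition}[Mass near the walk]\label{prop:growth}
\mbox{}
\begin{enumerate}
\item[\rm(1)] Under $\P_\Omega$, whp $\mu_{t_k}(\B_{t_k}(X_{t_k},R))\le N^{-s+2\varepsilon}$.
\item[\rm(2)] For large $n$, $\E_\Omega[-\log\mu_{t_k}(Y_k)]\le(s+2\varepsilon)\log N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $X'$ also start at $v_0$, and define
\[
Z_j=\P'\big(d_{t_i}(X_{t_i},X'_{t_i})\le2R\text{ for }1\le i\le j\big),\qquad
Q_j=P_{t_j,t_{j+1}}\big(X_{t_j},\B_{t_{j+1}}(X_{t_{j+1}},4R)\big).
\]
By Lemma~\ref{lem:meet} and Markov's inequality, whp
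\begin{equation}\label{eq:muZ}
\mu_{t_k}(\B_{t_k}(X_{t_k},R))\le Z_k+N^{-1+\varepsilon}.
\end{equation}

We next compare $Z_k$ with $\prod_{j<k}Q_j$. For any probability measures $p,p'$ on a finite metric space,
\begin{equation}\label{eq:ball}
\sum_yp(y)\frac{p'(\B(y,2R))}{p(\B(y,4R))}=\sum_xp'(x)\sum_{y\in\B(x,2R)}\frac{p(y)}{p(\B(y,4R))}\le1,
\end{equation}
because $\B(y,4R)\supset\B(x,2R)$ in the inner sum. Condition on $\Pi$ and on $X_{t_0},\dots,X_{t_j}$. Let $p$ be the conditional law of $X_{t_{j+1}}$. Let $p'$ be the law of $X'_{t_{j+1}}$ given also the event that defines $Z_j$. Then \eqref{eq:ball} says that $Z_{j+1}/(Z_jQ_j)$ has conditional mean at most $1$. Thus $\E_\Omega[Z_k/\prod_{j<k}Q_j]\le1$, and whp $Z_k\le(\log N)\prod_{j<k}Q_j$.

Now condition instead on $\F_{t_j}$ and on the walk up to time $t_j$. Then $Q_j$ is a copy of $Q(4R)$, with initial permutation $\Pi_{t_j}$ and $\nu$ a point mass. The non-negative variable $-\log Q_j$ has conditional second moment at most $C_K$ by Lemma~\ref{lem:ui}. On $\Gamma_j$ its conditional mean is bounded below by Corollary~\ref{cor:block}. Chebyshev's inequality for martingales, with \eqref{eq:riemann} and \eqref{eq:gamma}, gives
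\[
\sum_{j<k}-\log Q_j\ge(1-\varepsilon)s\log N-\op(\log N).
\]
Together with \eqref{eq:muZ} this proves (1).

\medskip\noindent
(2) Write $H_\Pi$ for entropy given $\Pi$. The quantity to be bounded is $\E_\Omega H_\Pi(Y_k)$, and
\[
H_\Pi(Y_k)\le H_\Pi(Y_0)+\sum_{j<k}H_\Pi(Y_{j+1}\mid Y_j).
\]
On $\Omega$, the variable $X_{T-1}$ takes at most $1/\delta$ values. Together with $\lfloor(W_T-W_{T-1})/L\rfloor$, which has bounded second moment, it determines $Y_0$ up to $9$ choices. So $H_\Pi(Y_0)\le C_\delta$.

Given $Y_j=Y$, the position $X_{t_j}$ has law $\nu=\mu_{t_j}(\,\cdot\mid Y)$, which is $\F_{t_j}$-measurable and supported on one cell. Put $p=\nu P_{t_j,t_{j+1}}$, and let $Y(y)$ be the cell of $y$ in $\Pi_{t_{j+1}}$. Since a ball of radius $L$ meets at most $9$ cells, $\sum_yp(y)\,p(\B(y,L))/p(Y(y))\le9$. By Jensen's inequality,
\[
H_\Pi(Y_{j+1}\mid Y_j=Y)\le\log9-\sum_yp(y)\log p(\B(y,L)).
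\]
Given $\F_{t_j}$, the mean of the right-hand side is $\log9+\E[-\log Q(L)]$. This is always at most $C_K$, by Lemma~\ref{lem:ui}. If $t_j$ is regular and $Y\subset\Lambda_{t_j}$, then Corollary~\ref{cor:block} applies. Sum over $j$, using \eqref{eq:riemann} and \eqref{eq:gamma}.
\end{proof}

Part (1) controls the mass of balls. A little extra time turns it into a pointwise bound.

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $s=1$ and $m'=\lceil N^{1-\varepsilon}\rceil$. For large $n$ there is an $\F_{t_k+m'}$-measurable probability measure $\nu\le N^{3\varepsilon}/n$ such that $\E_\Omega\TV(\mu_{t_k+m'},\nu)\to0$.
\end{lemma}

\begin{proof}
Let $G=\{x\in\Lambda_{t_k}:\mu_{t_k}(\B_{t_k}(x,R))\le N^{-1+2\varepsilon}\}$. Consider the event that
\begin{itemize}
\item $X_{t_k}\in G$;
\item none of the next $m'$ transpositions touches $\B_{t_k}(X_{t_k},L)$;
\item $|W_t-W_{t_k}|\le L$ for $t_k\le t\le t_k+m'$.
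\end{itemize}
The first condition holds whp, by Proposition~\ref{prop:growth}(1) and Lemma~\ref{lem:env}(2). The other two fail with probability $O(m'/N)$. Let $\tilde\mu$ be the sub-probability law of $X_{t_k+m'}$ on this event, given $\Pi$. On the event, the walk moves as on an arc of $\mathbb Z$, so
\[
\tilde\mu(y)\le\mu_{t_k}\big(G\cap\B_{t_k}(y,L)\big)\max_i\P(W_{m'}-W_0=i)\le N^{-1+2\varepsilon}\frac C{\sqrt{\rho m'}}\le\frac{CN^{5\varepsilon/2}}n .
\]
Here we used that $\B_{t_k}(y,L)\subset\B_{t_k}(x,R)$ for every $x\in\B_{t_k}(y,L)$. To obtain $\nu$, spread the missing mass uniformly over $[n]$.
\end{proof}

\subsection{Local mixing}\label{sec:mix}

In this subsection we assume only \eqref{eq:scales}. Put $q=\lceil L^2/\rho\rceil\le2N$. For a probability measure $\nu$ and a set $\Lambda$, define
\[
V(\nu,\Lambda)=\frac1n\sum_{x,x'\in\Lambda}\big(\sqrt{\nu(x)}-\sqrt{\nu(x')}\big)^2 .
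\]

\begin{lemma}[Entropy production]\label{lem:prod}
For large $n$, every initial permutation $\Pi_0$ and every probability measure $\nu$,
\[
\E H(\nu P_{0,2q})-H(\nu)\ge\frac{cq}N\Big(V(\nu,\Lambda_0)-\frac CN\Big).
\]
\end{lemma}

\begin{proof}
Put $P=P_{0,2L^2/\rho}$, so that $H(\nu P_{0,2q})\ge H(\nu P)$. The difference $H(\nu P)-H(\nu)$ is the relative entropy of $\nu(x)P(x,y)$ with respect to the probability measure $P(x,y)\,\nu P(y)$. Relative entropy dominates the squared Hellinger distance, and each column of $P$ is a probability vector. Therefore
\begin{align}
H(\nu P)-H(\nu)&\ge\sum_{x,y}P(x,y)\big(\sqrt{\nu(x)}-\sqrt{\nu P(y)}\big)^2\notag\\
&\ge\frac12\sum_{x,x'}PP^{\top}(x,x')\big(\sqrt{\nu(x)}-\sqrt{\nu(x')}\big)^2.\label{eq:hell}
\end{align}
The pairs with $d_0(x,x')\le8L$ contribute at most $C/N$ to $V$. So it suffices to show that
\begin{equation}\label{eq:PP}
\E\,PP^{\top}(x,x')\ge cqL/n^2\qquad\text{for }x,x'\in\Lambda_0\text{ with }d_0(x,x')>8L .
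\end{equation}

The balls of radius $4L$ around $x$ and $x'$ are disjoint arcs. Let $E$ be the event that exactly one of the first $2q$ transpositions touches these arcs, that it is among the first $q$, and that it equals $(\Pi_0^ix,\Pi_0^{-j}x')$ for some $i,j\in[L,2L]$. Since $qL\le2n$,
\[
\P(E)\ge q\,\frac{(L-1)^2}{n^2}\Big(1-\frac{CL}n\Big)^{2q}\ge\frac{cqL^2}{n^2}.
\]

On $E$, this transposition acts before time $L^2/\rho$. Until then, a walk started from $x$ or $x'$ stays at distance less than $L$ from its starting point with probability at least $c$. The transposition then creates the arc that runs from $\Pi_0^{-\lfloor4L\rfloor}x$ to $\Pi_0^ix$, and continues from $\Pi_0^{1-j}x'$ to $\Pi_0^{\lfloor4L\rfloor}x'$. This arc has at most $13L$ vertices and survives until time $2L^2/\rho$. In either case the walk lies on it, at distance at least $2L$ from its ends.

The remaining time, multiplied by $\rho$, lies in $[L^2,2L^2]$. The standard lower bound for simple random walk killed on leaving an interval gives $P(x,y),P(x',y)\ge c/L$ for all $y=\Pi_0^lx$ with $0\le l\le L$. Thus $PP^{\top}(x,x')\ge c/L$ on $E$, which proves \eqref{eq:PP}.
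\end{proof}

\begin{proposition}[Mixing on the giant component]\label{prop:mix}
Let $S\ge T$ be an integer-valued function of $T$, and let $M\ge4N$ be a deterministic integer, with $S+M\le T+N^{3/2}$ on $\Omega$. Let $A=A_n$ be deterministic. Suppose that $\nu$ is an $\F_S$-measurable probability measure with $\nu\le e^A/n$ on $\Omega$ and $\E_\Omega\TV(\mu_S,\nu)\to0$. Then
\[
\E_\Omega\big(\D(S+M)-1+\zeta(S/n)\big)_+\le C_\delta\sqrt{NA/M}+o(1).
\]
\end{proposition}

\begin{proof}
Put $S_j=S+2qj$ and $\nu_j=\nu P_{S,S_j}$. Since $H(\nu)\ge\log n-A$, the total increase of entropy is at most $A$. Sum Lemma~\ref{lem:prod} over $0\le j<\lfloor M/2q\rfloor$. This yields a deterministic $j$ such that, with $\Lambda=\Lambda_{S_j}$,
\[
\E_\Omega V(\nu_j,\Lambda)\le CNA/M+o(1).
\]
Let $b=\sum_{x\in\Lambda}\sqrt{\nu_j(x)/|\Lambda|}$. Expanding the square gives $V(\nu_j,\Lambda)=2|\Lambda|(\nu_j(\Lambda)-b^2)/n$. By Cauchy--Schwarz,
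\[
\TV(\nu_j,\mathsf{Unif}(\Lambda))^2\le1-b^2=1-\nu_j(\Lambda)+\frac n{2|\Lambda|}V(\nu_j,\Lambda).
\]
We have $\TV(\mu_{S_j},\nu_j)\le\TV(\mu_S,\nu)$. By Lemma~\ref{lem:env}, it follows that $\nu_j(\Lambda)=1-\op(1)$, and that whp $|\Lambda|/n\ge\zeta(S/n)-\varepsilon_n\ge c_\delta$. The claim follows from
\[
\D(S+M)\le\D(S_j)\le\TV(\mu_{S_j},\nu_j)+\TV(\nu_j,\mathsf{Unif}(\Lambda))+1-|\Lambda|/n .\qedhere
\]
\end{proof}

\subsection{Cut-off and mixing profile}

Since $\mu_t$ is supported on $\CC_t$, (P1) gives
\begin{equation}\label{eq:lower}
\D(t)\ge1-\zeta(t/n)-\op(1)\ \text{ uniformly in }t,\qquad \D(t)\ge1-n^{-1/2}\ \text{ for }t\le T-1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
(1) Take $L=(n\rho)^{1/3}$. The assumption on $\rho$ is exactly \eqref{eq:scales}.

\medskip\noindent$\bullet$ \emph{Before the cut-off.}
Let $s_0<s<s'<1$. Apply Proposition~\ref{prop:growth} to the non-negative variable $I=-\log\mu_{t_k}(Y_k)/\log N$. Since $Y_k\subset\B_{t_k}(X_{t_k},R)$, whp $I\ge s-2\varepsilon$. Also $\E_\Omega I\le s+2\varepsilon$. Hence
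\[
\P_\Omega(I>s')\le\frac{4\varepsilon}{s'-s}+o(1).
\]
The cells of mass at least $N^{-s'}$ contain at most $LN^{s'}=o(n)$ vertices in total. So $\E_\Omega[1-\D(t_k)]\le4\varepsilon/(s'-s)+o(1)$. For large $n$ we have $T(s_0)\le t_k$ on $\Omega$. Letting $\varepsilon\downarrow0$ gives $\D(T(s_0))=1-\op(1)$.

\medskip\noindent$\bullet$ \emph{After the cut-off.}
Let $s>1$ and $0<\gamma<(s-1)/(4h)$. Put $M=\lceil\gamma N\log N\rceil$ and $S=\lfloor T(s)\rfloor-M$. Since $T(s)-T(1)\ge(s-1)N\log N/(2h)$, we have $S\ge T(1)+m'$ for large $n$. Evolve the measure of Lemma~\ref{lem:smooth} up to time $S$. This increases neither its maximum nor its distance to $\mu$. Proposition~\ref{prop:mix} with $A=3\varepsilon\log N$ gives
\[
\E_\Omega\big(\D(T(s))-1+\zeta(S/n)\big)_+\le C_\delta\sqrt{\varepsilon/\gamma}+o(1).
\]
Let $\varepsilon\downarrow0$. Since $S\ge T(1)\ge N\log N/(2h)$, we have $T(s)\le(1+4h\gamma)S$ for large $n$. Moreover, $\sup_u[\zeta((1+4h\gamma)u)-\zeta(u)]\to0$ as $\gamma\downarrow0$. Hence $\D(T(s))\le1-\zeta(T(s)/n)+\op(1)$, and \eqref{eq:lower} gives the reverse inequality.

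\medskip\noindent
(2) Take $N=\min\{\sqrt{a_n},\log n\}$ and $L=n/N$, which satisfy \eqref{eq:scales}. On $\Omega$, the walk spends the interval $(T-1,T]$ on a long cycle. The heat kernel bound on a cycle gives $\mu_T\le1/\ell+C/\sqrt\rho\le N/n$. Apply Proposition~\ref{prop:mix} with $S=T$, $\nu=\mu_T$, $A=\log N$ and $M=\lfloor N^{3/2}\rfloor\le a_n$. Combine the result with \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cfdp}]
Fix $u>0$.

\medskip\noindent$\bullet$ $\lambda=\infty$.
Take $L=\min\{(n\rho)^{1/3},\log^2n\}$, so that $L\gg\log n$ and $N^{3/2}\gg n$. For small $\gamma>0$, apply Proposition~\ref{prop:mix} with
\[
S=\max\{T,\lfloor(u-\gamma)n\rfloor\},\qquad M=\lfloor\gamma n\rfloor,\qquad\nu=\mu_S,\qquad A=\log n .
\]
Here $NA/M\to0$. So $\D(un)\le1-\zeta(u-\gamma)+\op(1)$ on the event $\{T\le(u-\gamma)n\}$. Let $\gamma\downarrow0$, and use \eqref{eq:lower} and the continuity of the law of $u^\Downarrow$.

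\medskip\noindent$\bullet$ $0<\lambda<\infty$.
Theorem~\ref{thm:cut}(1) applies, with $N\log N\sim\lambda^{-1/3}n$. Thus
\[
h\lambda^{1/3}\int_{T/n}^{T(s)/n}(2\zeta)^{2/3}=s+o(1).
\]
Apply that theorem on a fine finite grid of values $s\ne1$. The claim follows from the monotonicity of $\D$ and the continuity of $\zeta$ and of the law of $u_\lambda$.

\medskip\noindent$\bullet$ $\lambda=0$.
By passing to subsequences, we may assume that $n\rho$ either diverges or is bounded. If it diverges, then $T(\frac12)\ge N\log N/(4h)\gg n$, and Theorem~\ref{thm:cut}(1) gives $\D(un)=1-\op(1)$. If it is bounded, then apply Lemma~\ref{lem:count} with $M=\lceil un\rceil$ and $J$ a large constant. Outside an event of probability $O(J^{-2})$, the position $X_M$ lies in a set that is determined by $\Pi$ and has bounded expected size. Again $\D(un)=1-\op(1)$.
\end{proof}

\begin{remark}[Walks in discrete time]
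The finite-speed walk in \cite[Appendix A]{AHHN} makes exactly $\rho\in\mathbb N$ steps per transposition. The proof of the case $\lambda=\infty$ of Theorem~\ref{thm:cfdp} uses the law of $W$ only in Lemma~\ref{lem:prod}. There, let $P$ consist of the first $\lceil2L^2/2\rceil+\lfloor L^2\rfloor$ steps, and restrict to even $i+j$ and to vertices $y$ of the correct parity. This changes only the constants. Hence that walk has the infinite-speed profile on CFDP for every $\rho\ge1$.
\end{remark}

\appendix

\section{The entropy constant}\label{app}

\begin{lemma}[Properties of $h$]\label{lem:h}
\mbox{}
\begin{enumerate}
\item[\rm(1)] The limit $h$ exists, equals $\sup_tF(t)/t$, and satisfies $1.018<h<\infty$.
\item[\rm(2)] $-\E\log Z_\beta^{\delta_0,\infty}(t)=F(\beta^{2/3}t)$.
\item[\rm(3)] For $\beta\le2$, $K\ge2$ and $\kappa$ supported on $[0,1]$, $-\E\log Z_\beta^{\kappa,1}(K)\le h\beta^{2/3}K+C\log K$.
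\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) is Brownian scaling under the map $(t,y)\mapsto(\beta^{2/3}t,\beta^{1/3}y)$.

Let $\Sigma_{s,t}$ record on which side $B$ passes each point of $\mathcal P$ with time coordinate in $(s,t]$. Given $\mathcal P$, it takes countably many values. All entropies below are conditional on $\mathcal P$ and then averaged. In particular, $F(t)=H(\Sigma_{0,t})$ when $\beta=1$ and $B_0=0$.

We first bound the entropy of a unit interval. Let $B_0\in[0,1]$ and $\beta\le2$, and put $J=\lceil\sup_{t\le1}|B_t|\rceil$. Given $J$, only the points in $(0,1]\times[-J,J]$ can be passed on either side. Hence
\begin{equation}\label{eq:unit}
H(\Sigma_{0,1},\lfloor B_1\rfloor)\le H(J)+H(\lfloor B_1\rfloor)+2\beta\,\E[J]\log2\le C.
\end{equation}

(1) By the Markov property and translation invariance,
\[
F(s+t)=F(s)+H(\Sigma_{s,s+t}\mid\Sigma_{0,s})\ge F(s)+H(\Sigma_{s,s+t}\mid\Sigma_{0,s},B_s)=F(s)+F(t).
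\]
So $F$ is non-negative and superadditive, and the limit exists and equals the supremum. For integer $k$, \eqref{eq:unit} gives
\[
F(k)\le\sum_{j<k}H\big(\Sigma_{j,j+1},\lfloor B_{j+1}\rfloor\ \big|\ \lfloor B_j\rfloor\big)\le Ck,
\]
so $h<\infty$. By Jensen's inequality,
\[
F(t)\ge-\log\E Z_1^{\delta_0,\infty}(t)=-\log\E\exp\Big(-\int_0^t|B_s-B'_s|\dd s\Big).
\]
By the Feynman--Kac formula, $h$ is therefore at least the lowest eigenvalue of $-\mathrm d^2/\mathrm dx^2+|x|$. This is the modulus $1.0187\ldots$ of the first zero of the derivative of the Airy function.

(3) If $B$ and $B'$ have the same $\Sigma_{0,K}$ and the same integer part at time $K$, then the event defining $Z_\beta^{\kappa,1}(K)$ occurs. Hence
\[
-\E\log Z_\beta^{\kappa,1}(K)\le H(\Sigma_{0,1})+H(\Sigma_{1,K})+H(\lfloor B_K\rfloor).
\]
The first term is bounded by \eqref{eq:unit}, and the last is at most $C\log K$. Write $I(\cdot\,;\cdot)$ for mutual information. By the data processing inequality,
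\[
H(\Sigma_{1,K})=H(\Sigma_{1,K}\mid B_0)+I(B_0;\Sigma_{1,K})\le F(\beta^{2/3}K)+I(B_0;B_1).
\]
Finally, $I(B_0;B_1)\le\frac12\log(1+\operatorname{Var}B_0)\le1$, and $F(\beta^{2/3}K)\le h\beta^{2/3}K$ by (1).
\end{proof}

\end{document}
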